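# Random petal knots have quadratic crossing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the knot given by a petal diagram with $n$ petals and a uniformly random order of heights. We prove that with high probability $K_n$ has crossing number $\Theta(n^2)$. We also determine its arc index and petal number exactly: both equal $n-2\nu$, where $\nu$ counts the trivially removable pairs of petals and is asymptotically Poisson with mean 2.

## 1. Introduction

A *petal diagram* has a single multi-crossing, through which an odd number $n$ of strands pass, and no nested loops. The heights of the strands, in the order of traversal, form a permutation $\pi\in S_n$. Every knot has such a diagram [2]. Taking $\pi$ uniformly at random gives the random knot $K_n$ of the *Petaluma model* of Even-Zohar, Hass, Linial and Nowik [7, 8].

Write $c$, $\alpha$ and $p$ for crossing number, arc index and petal number. "With high probability" (whp) means with probability tending to 1 as $n\to\infty$ through odd integers.

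**Previous results.** Cohen and Ville [6, §2.1] describe the distribution of $c(K_n)$ as "an open and difficult question". The best bounds I know are the following.

- For a nontrivial knot with $n$ petals, $c\le\lfloor n/2\rfloor^2-1$ [3].
- The Casson invariant $v_2(K_n)$ takes each value with probability $O(n^{-1/10})$ [8]. Since $|v_2|\le c^2/8$ [12], this gives $c(K_n)\ge n^{1/20-o(1)}$ whp.
- The moments of $v_2$ computed in [7] give $c(K_n)=\Omega(n)$ with probability bounded away from zero.

Let $\nu$ be the number of $i\in\mathbb Z/n$ with $\pi(i+1)-\pi(i)\equiv\pm1\pmod n$.

**Theorem 1.** *With high probability,*

1. $10^{-6}\,n^2\le c(K_n)\le\left(\tfrac1{12}+o(1)\right)n^2$;
2. $\alpha(K_n)=p(K_n)=n-2\nu$.

*The variable $\nu$ converges in law to Poisson(2). In particular, the random petal diagram has the least possible number of petals with probability tending to $e^{-2}$.*

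This settles the order of growth of $c(K_n)$. The constants are not optimized, and I do not prove that $c(K_n)/n^2$ converges.

**Method.** The starting point is the idea of Adams et al. [1]. They expand a multi-crossing one overstrand at a time, follow the resulting matchings of its endpoints, and extract a crossing bound from the extreme terms. Their extreme terms arise by smoothing all crossings of the new strand in the same way.

In the Kauffman bracket such terms can cancel. We use the same operation in the extreme coefficient of the two-variable Kauffman polynomial. By Rutherford's theorem [14], this coefficient counts normal rulings, so nothing cancels and one ruling with many switches is enough.

The difficulty is to show that a ruling exists at all. Section 2 makes the overstrand operation part of an associative product. This uses Barannikov's normal form [4], its relation to rulings [5], and a Hall-algebra viewpoint as in Haiden [10]. Sections 4–6 construct the ruling by an absorption argument, in the spirit of [13].

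## 2. A product of matchings

Let $\mathbb T=\mathbb R/\mathbb Z$. All endpoints lie in $(0,1)\subset\mathbb T$, which also orders them linearly. Write $(x,y)$ for the open arc running positively from $x$ to $y$, and $\Delta(x,y)$ for its length.

A *chord* $xy$ is a pair of points, and its *length* is their distance in $\mathbb T$. A *matching* is a set of chords with distinct endpoints. Its chords may cross.

For a finite linearly ordered set $P$, let $V_P$ be the $\mathbb F_2$-vector space with basis $P$. The *lead* of a nonzero vector is the least point occurring in it. A *differential* is a linear map $D:V_P\to V_P$ such that $\ker D=\operatorname{im}D$ and each $Dp$ is a sum of points greater than $p$.

**Lemma 2 (normal form).** *For each differential there is a unique perfect matching $X$ of $P$, called its type, with the following property. There is a basis $(f_p)$ such that $f_p$ has lead $p$, and $Df_p=f_q$ for every chord $pq\in X$ with $p<q$.*

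*Proof.* Choose the $f_p$ from the top down. Add previously chosen vectors to $p$ until its image is zero or has a lead that has not yet occurred. The nonzero $Df_p$ then form a basis of $\operatorname{im}D$, and the $f_q$ killed by $D$ form a basis of $\ker D$. These bases have the same set of leads, so we may replace the second by the first.

For uniqueness, the number of chords contained in $[p,q]$ is the rank of the submatrix of $D$ indexed by $[p,q]$. ∎

Thus two differentials of the same type are conjugate by a lead-preserving automorphism.

Let $X_1,\dots,X_k$ be matchings, possibly empty, with disjoint endpoint sets $P_1,\dots,P_k$. Define
$$X_1*\cdots*X_k$$
to be the set of types of those differentials that, for each $j$, preserve $V_{P_1\cup\dots\cup P_j}$ and induce a differential of type $X_j$ on the quotient $V_{P_j}$. Factors further right are called *later*.

**Lemma 3.**

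(a) *The product is associative: a string of consecutive factors may be replaced by an element of its product, and the union over all such replacements is the full product.*

(b) *If $W\in X_1*\cdots*X_k$ and $W'\in X_1'*\cdots*X_k'$ have disjoint endpoint sets, then*
$$W\cup W'\in (X_1\cup X_1')*\cdots*(X_k\cup X_k').$$

(c) *The reflection $x\mapsto 1-x$ reverses the order of the product.*

*Proof.* (a) The diagonal block belonging to a string of factors is a differential, and its type lies in their product. Conversely, suppose a diagonal block has such a type. A lead-preserving automorphism $g$ conjugates it to a differential with the required finer block structure. Conjugate the whole differential by $g\oplus\mathrm{id}$.

(b) Take direct sums.

(c) Take transposes and dual bases. ∎

By (b), we may work on disjoint subsequences separately and leave any chords untouched. We do so without further comment.

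The next lemma is the uniform smoothing of an overstrand from [1].

**Lemma 4 (overstrand rule).** *If $a,i_1,\dots,i_r,b,q_r,\dots,q_1$ are in cyclic order, then*
$$\{ai_1,\ q_1i_2,\ \dots,\ q_{r-1}i_r,\ q_rb\}\in\{i_1q_1,\dots,i_rq_r\}*\{ab\}.$$

*Proof.* The statement is symmetric under exchanging $a$ with $b$ and $i_k$ with $q_{r+1-k}$, so assume $a<b$. For some $h$ we have $q_h<\dots<q_1<a$ and $b<q_r<\dots<q_{h+1}$. Put $i_{r+1}=b$ and define
$$Dq_k=i_k\ \ (k\le h),\qquad Di_k=q_k\ \ (h<k\le r),$$
$$Da=i_1+\dots+i_{r+1},\qquad Db=q_{h+1}+\dots+q_r.$$
Let $D$ vanish on the other points. Then $D^2=0$, and $D$ has the required block form.

The vector $Da$ has lead $i_1$. For $k\le h$, the vector $a+q_1+\dots+q_k$ has lead $q_k$ and its image has lead $i_{k+1}$. For $h<k\le r$, the vector $i_{k+1}+\dots+i_{r+1}$ has lead $i_{k+1}$ and its image has lead $q_k$. These vectors and $a$, together with their images, form the required basis. ∎

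A *system* is a pair of matchings, coloured $L$ and $R$. Systems are multiplied colour by colour. A chord present in both colours is *doubled*. A system is *trivial* if all its chords are doubled.

## 3. From products to knot invariants

### Rulings

Consider a front of a Legendrian knot, with the strand of lesser slope on top at each crossing. A *normal ruling* [5, 9] pairs the strands in each generic vertical slice, subject to these conditions.

- The two branches of a cusp are paired, and paired strands do not cross each other.
- The pairing follows the strands, except at certain crossings called *switches*. There the two crossing strands exchange partners.
- At a switch, the two pairs involved span nested or disjoint vertical intervals.

Let $F_K(a,z)$ be the Kauffman polynomial in Dubrovnik form. A front $\Lambda$ with $m$ left cusps and writhe $w(\Lambda)$ has $tb(\Lambda)=w(\Lambda)-m$. We use three published facts.

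**(F1)** [14, Lemma 2.1 and Theorem 3.1.] Every front $\Lambda$ of $K$ satisfies $tb(\Lambda)\le-\deg_aF_K-1$. The coefficient of $a^{-tb(\Lambda)-1}$ in $F_K$ is
$$\sum_{\text{normal rulings}} z^{\#\text{switches}-m+1}.$$
In particular, the inequality is an equality if a ruling exists.

**(F2)** [15.] $\deg_zF_K\le c(K)$.

**(F3)** [11.] $\alpha(K)\ge\operatorname{span}_aF_K+2$.

### The front of a petal knot

Let $q=2m-1$, let $x=(x_1,\dots,x_q)$ be distinct heights, and let $x_0$ be one more height. The *edges* are $e_i=x_ix_{i+1}$ for $0\le i\le q$, where $x_{q+1}=x_0$. Colour the even edges $L$ and the odd edges $R$.

Build the left half of a front from left to right, taking the $L$-edges in order. For an edge $ab$ with $a<b$, create a left cusp at height $a$. Let its upper branch climb to height $b$ while all other strands remain horizontal. Do the same with the $R$-edges, reflect that picture in a vertical line, and join the two halves. Call the result $\Lambda(x_0,x)$.

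Let $K(x)$ be the petal knot with heights $x$. The two conventions for the direction of traversal differ by a mirror image. We use the one that makes (a) below hold.

**Lemma 5.**

(a) *For every $x_0$, the front $\Lambda(x_0,x)$ represents $K(x)$.*

(b) *If $x_i$ and $x_{i+1}$ are neighbours on $\mathbb T$ among the heights $x$, then deleting both does not change $K(x)$.*

*Proof.* Flatten each petal into a half-plane, or page, bounded by the vertical axis (see [2, 16]). This gives an arc presentation whose pages contain, in cyclic order,
$$x_qx_1,\ e_2,e_4,\dots,e_{q-1},\ e_1,e_3,\dots,e_{q-2}.$$
Replace the first arc by $e_q$ and $e_0$ in two adjacent pages. This is an isotopy within a wedge containing no other arc. The pages now contain the $L$-edges in order, followed by the $R$-edges in order.

In the front, earlier edges pass over later edges on the left, and under them on the right. So the front lifts to this arc presentation, proving (a).

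For (b), regard the axis as a circle in $S^3$ and shrink $e_i$ to a point. Then merge $e_{i-1}$ and $e_{i+1}$, which lie in adjacent pages. ∎

The arc presentation also shows that $\alpha\le p$.

**Lemma 6.** *Divide $e_0,\dots,e_q$ into consecutive stretches, and let the system $Y_j$ belong to the product of the edges in the $j$-th stretch. Suppose that $W_0=\varnothing$, that $W_j\in W_{j-1}*Y_j$ for all $j$, and that the last $W_j$ is trivial. Then $\Lambda(x_0,x)$ has a normal ruling with at least $\sum_j|W_{j-1}\setminus W_j|$ switches, where chords of both colours are counted.*

*Proof.* By associativity we can interpolate systems so that each stretch is a single edge. This does not decrease the sum.

Consider one step $W'\in W*\{ab\}$ in one colour, with $a<b$, and let $D$ be a differential realizing it. Label each strand by its eventual height. As $b$ climbs, the order of the labels changes by adjacent transpositions.

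The map $D$ is a differential for each of these orders. Indeed, $b$ occurs only in $Da$, and $Db$ involves only points above the final position of $b$. Pair the strands in each slice by the type of $D$ in that slice's order. Just after the cusp this type is $W\cup\{ab\}$, and at the end it is $W'$.

Consider a transposition of adjacent points $u<v$, and take a normal basis for the old order. Since $D$ respects both orders, $v$ does not occur in $Du$, so $u$ and $v$ are not paired. Call their partners $u^*$ and $v^*$.

If $v$ does not occur in $f_u$, the basis remains normal and the pairing is unchanged. Otherwise, in the new order, $f_u$ and $f_v$ both have lead $v$, while $g=f_u+f_v$ has lead $u$. Put $g^*=f_{u^*}+f_{v^*}$. There are six cases.

| Old order | Relation | New pairing |
|---|---|---|
| $u<v<u^*<v^*$ | $Dg=g^*$ | unchanged |
| $u^*<v^*<u<v$ | $Dg^*=g$ | unchanged |
| $v^*<u<v<u^*$ | $Dg=f_{u^*}$ | unchanged |
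| $u<v<v^*<u^*$ | $Dg=g^*$ | switched |
| $v^*<u^*<u<v$ | $Dg^*=g$ | switched |
| $u^*<u<v<v^*$ | $Dg=f_{v^*}$ | switched |

The two vectors in the relation replace $f_u,f_{u^*}$ in the first three cases, and $f_v,f_{v^*}$ in the last three. This gives a normal basis for the new order. Switches occur only for nested or disjoint pairs, as required.

Each switch destroys just one pair not containing $b$. Hence this step has at least $|W\setminus W'|$ switches. Finally, the pairings on the two halves agree in the middle, because the last system is trivial. ∎

**Lemma 7.** *Let $x_0\in(x_q,x_1)$ and $x_0'\in(x_1,x_q)$. Suppose that $\Lambda=\Lambda(x_0,x)$ and $\Lambda''=\Lambda(1-x_0',1-x)$ both have normal rulings. Then $\alpha(K(x))=p(K(x))=q$.*

*Proof.* View the edges as oriented chords of a disc, with algebraic intersection number $\iota$. Up to a fixed sign, the writhe of our front is $\sum\iota(e_i,e_j)$, summed over $i<j$ of equal parity.

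Move $x_0$ across a point $x_k$. The terms involving $x_0$ are $\iota(e_0,f)$ for $L$-edges $f$, and $\iota(-e_q,f)$ for $R$-edges $f$. Both $e_0$ and $-e_q$ start at $x_0$. One edge enters $x_k$ and one leaves it, so the two changes cancel unless $k\in\{1,q\}$. In that case just one term changes, by $\pm1$.

Thus $\Lambda'=\Lambda(x_0',x)$ satisfies $|w(\Lambda)-w(\Lambda')|=1$. By (F1), $\Lambda$ maximizes $tb$, so $w(\Lambda)=w(\Lambda')+1$. The front $\Lambda''$ represents the mirror knot, and $w(\Lambda'')=-w(\Lambda')$. Therefore
$$tb(\Lambda)+tb(\Lambda'')=1-2m=-q.$$
By (F1), $\operatorname{span}_aF_{K(x)}=q-2$. By (F3), $q\le\alpha\le p\le q$. ∎

## 4. Absorption

A *cycle system* is a system whose two colours have the same endpoints. It is a disjoint union of alternating cycles. A *helper* is a doubled chord with a designated first end. We show that a sufficient supply of helpers turns a sparse cycle system into a trivial one.

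### Four moves

Multiplying a cycle system by a later helper $ab$ permits the following moves.

- **Slide.** Suppose $(a,b)$ contains a vertex $v$ but neither of its two neighbours in the cycle. Apply Lemma 4 with $r=1$ in both colours. Then $v$ is replaced by $b$, and $av$ is doubled.

- **Insert.** Suppose $uv$ is an edge and $a,v,b,u$ are in cyclic order. Apply Lemma 4 to this edge only. It becomes the path $u,b,a,v$.

- **Delete.** Suppose $v_0,v_1,v_2,v_3$ is a path and $v_0,a,v_1,v_3,b,v_2$ are in cyclic order. Apply Lemma 4 to $\{v_1v_0,v_3v_2\}$ in one colour and to $\{v_1v_2\}$ in the other. The path becomes the edge $v_0v_3$, and $av_1$ and $v_2b$ are doubled.

- **Twist.** Suppose $v_0,v_1,v_2,v_3$ is a path and $v_0,a,v_1,v_2,b,v_3$ are in cyclic order. Apply Lemma 4 to $\{v_1v_0,v_2v_3\}$ only. The path becomes $v_0,v_2,v_1,a,b,v_3$.

Doubled chords, including unused helpers, are set aside.

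By Lemma 3(c), an *earlier* helper permits a **backward slide**. Under the same hypothesis as for a slide, $v$ is replaced by $a$, and $vb$ is doubled.

### The absorption lemma

Put $\eta=10^{-4}$. A group of helpers is *complete* if, for any two points of $\mathbb T$, some helper in it has its ends within $\eta$ of these points.

A sequence of helpers is *$(s,Q)$-rich* if it satisfies both of the following.

- **(R1)** Let $J,J'$ be arcs at distance at least $1/32$, with $|J|\ge s/2$ and $|J'|=1/32$. Then at least $Q|J|$ helpers have first end in $J$ and second end in $J'$.
- **(R2)** The sequence contains at least $Q$ complete groups, one after another.

For a vertex $v$ of a cycle system, let $r(v)$ be the minimum of $1/32$ and the lengths of the two edges at $v$. A *competitor* of $v$ is a vertex $v'$, possibly $v$ itself, with $r(v')\le r(v)$ and $\operatorname{dist}(v,v')\le2r(v)$.

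**Lemma 8.** *There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a cycle system with at most $Q/C_0$ vertices. Suppose every vertex $v$ has $r(v)\ge s$ and at most $Qr(v)/4$ competitors. Then the product of $\Gamma$ with three successive $(s,Q)$-rich sequences contains a trivial system. The three sequences may be all later than $\Gamma$ or all earlier.*

*Proof.* The hypotheses are invariant under reflection. By Lemma 3(c), we may assume the helpers are later.

**Step 1: lengthen the edges.** In this step $r$ refers to the original $\Gamma$. Name each edge $uv$ so that $\Delta(u,v)\le1/2$. Insert into it a helper from the first sequence with
$$a\in v+(-r(v),-r(v)/2),\qquad b\in v+(1/4,9/32).$$
Then slide each original vertex $v$ using a helper from the second sequence with
$$a\in v+(-r(v)/2,0),\qquad b\in v+(1/32,1/16).$$
The slide is legal, since each neighbour of $v$ now lies in $v+(-r(v),-r(v)/2)$ or at distance at least $7/32$ from $v$. Within each round, the moves may be made in any order.

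Distinct helpers can be assigned greedily in increasing order of $r(v)$, always taking $a$ to be the first end. By (R1), a request made by $v$ has at least $Qr(v)/2$ candidates. Only competitors of $v$ can already have taken one. Each competitor makes at most two requests in a round, and this count includes the present request. So a candidate remains.

The number of vertices has tripled, and every edge now has length at least $1/32$.

**Step 2: reshape cycles.** A *model* of an oriented cycle $(v_j)_{j\in\mathbb Z/k}$ is a real sequence $(y_j)_{j\in\mathbb Z}$ such that:

- $y_{j+k}-y_j$ is a constant integer;
- all *steps* $y_{j+1}-y_j$ lie in $[1/32,31/32]$;
- $v_j$ is within $\eta$ of $y_j$ modulo 1.

Suppose $y'$ satisfies the first two conditions, with the same integer, and $|y'_j-y_j|\le6$ for all $j$. We claim that $1000k$ complete groups suffice to turn the cycle into one with model $y'$.

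Put $y_j(\tau)=y_j+\tau(y_j'-y_j+7)$ for $0\le\tau\le1$. The steps remain in $[1/32,31/32]$, and $y_j(1)\equiv y_j'$ modulo 1. When $\tau$ increases by $0.001$, each $y_j(\tau)$ advances by between $0.001$ and $0.013$.

For each such increment, slide the vertices one at a time. Choose $a$ within $\eta$ of $y_j(\tau)-3\eta$, and $b$ within $\eta$ of $y_j(\tau+0.001)$. The arc $(a,b)$ contains the vertex. It misses both neighbours, whether or not they have already moved, because $0.013+5\eta<1/32$. This proves the claim.

**Step 3: make all steps $1/3$ or $2/3$.** Orient each cycle. Just after the insertions in Step 1, lift it to $\mathbb R$ with steps $\Delta(v_j,v_{j+1})$. The three steps replacing an original edge have sum in $(1,2)$.

Round the lifts of the original vertices down to multiples of $1/3$. Consecutive rounded lifts differ by $1$, $4/3$, $5/3$ or $2$. Each of these is a sum of three numbers from $\{1/3,2/3\}$, so we can interpolate the other vertices with such steps.

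The slides in Step 1 changed the lifts by less than $1/16$, and the lifts after those slides form a model. Step 2 therefore converts it to the interpolated model.

**Step 4: shorten the cycles.** Three consecutive steps with sum $1+\sigma$, where $\sigma\in\{1/3,2/3\}$, can be reshaped to
$$\left(\tfrac\sigma2,\ \tfrac12,\ \tfrac{1+\sigma}2\right).$$
Their four vertices then have cyclic order $v_0,v_1,v_3,v_2$, with gaps at least $1/6$ in the model. A deletion replaces the three steps by the single step $\sigma$.

Consequently, any run of four steps from $\{1/3,2/3\}$ can be replaced by two such steps, as follows.

- If the steps are not all equal, some three consecutive ones have sum $4/3$ or $5/3$. Reshape and delete them.
- If all four equal $1/3$, reshape them to $(\frac14,\frac14,\frac14,\frac7{12})$. Twist the first three, with $a$ and $b$ modelled at offsets $1/8$ and $5/8$ from the initial vertex. The steps become $(\frac12,\frac34,\frac78,\frac12,\frac18,\frac7{12})$, with sum $10/3$. Reshape them to $(\frac13,\frac12,\frac56,\frac13,\frac12,\frac56)$ and delete twice.
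- If all four equal $2/3$, read the run backwards and use the previous case.

Divide a cycle of length $k\ge4$ into $\lfloor k/4\rfloor$ runs, with at most two steps left over, and treat all runs together. This takes two applications of Step 2, since the ends of each run stay fixed in the model and no displacement exceeds 6. It uses $O(k)$ complete groups and leaves a cycle of length at most $2k/3$.

Repeat until the cycle has length 2, when it is a doubled chord. The total number of groups used is at most an absolute constant $C_0$ times the number of vertices of $\Gamma$. The third sequence supplies them. ∎

## 5. Properties of a random sequence

Let $x_0,x_1,\dots,x_n$ be independent and uniform on $\mathbb T$. Then $K(x_1,\dots,x_n)$ has the law of $K_n$. Distances between indices are taken cyclically modulo $n+1$. Set
$$s=n^{-0.99},\qquad \rho=n^{-0.1},\qquad \lambda=\lceil\log^2n\rceil.$$
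We show that properties (G1)–(G7) below hold whp.

### Exceptional places

An edge is *tight* if its length is less than $s$. If the short arc of a tight edge contains other points $x_j$, choose one as its *witness*. The ends of a tight edge and its witness, if any, form a *cluster*.

The *marks* are $0$, $\lfloor n/2\rfloor$, the indices of tight edges, and the indices of witnesses, listed with multiplicity. A point $x_k$ is *marked* if $k$ is within $3\lambda$ of a mark.

**(G1)** *There are at most $n^{0.02}$ marks, and any two are at least $n^{0.9}$ apart. Any two marked points not in a common cluster are at distance at least $4\rho$.*

The expected number of tight edges is $O(n^{0.01})$, which gives the first assertion. A violation of the others involves at most two tight edges and two witnesses.

Conditions $\operatorname{dist}(x_k,x_l)<\delta_{kl}$ indexed by the edges of a forest are independent, with probabilities $2\delta_{kl}$. So in a union bound, each tight edge or possible witness contributes a factor $O(ns)=O(n^{0.01})$. Requiring two marks to be close contributes $O(n^{-0.1})$. Requiring a further pair of marked points to be close contributes $O(\lambda^2\rho)$.

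Exclude first close marks other than witnesses, then a witness close to such a mark, then two close witnesses, and finally close points. At each stage the conditions involved form a forest. The total probability is $O(\lambda^2n^{-0.06})$, proving (G1).

In particular, there are at most $n^{0.03}$ marked points, and
$$\text{an arc }J\text{ contains }O(1+|J|/\rho)\text{ marked points.}\tag{1}$$

### Cuts

Let $k-i\ge3$ be odd. Call $[i,k]$ *cuttable* if $x_k,x_i,x_{k-1},x_{i+1}$ are in cyclic order. This has probability $1/6$.

In that case, apply Lemma 4 to $e_i$ and $e_{k-1}$. The path $x_i,\dots,x_k$ becomes the *shortcut* $x_ix_k$ together with a closed cycle through $x_{i+1},\dots,x_{k-1}$. We call this *cutting*.

**(G2)** *For every $i$, some interval $[i-2l,i+2l+1]$ with $1\le l\le\lambda$ is cuttable.*

For fixed $i$ these events are independent. The failure probability is at most $(n+1)(5/6)^\lambda$.

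**(G3)** *If $x_0\in(x_n,x_1)$, there is an odd $t$ within $\lambda$ of $n/2$ such that $[0,t]$ and $[t,n+1]$ are both cuttable.*

It suffices that $x_0,x_{t-1},x_1,x_t,x_n,x_{t+1}$ be in cyclic order. Given $x_0,x_1,x_n$, the choices $t\equiv1\pmod4$ are independent trials with the same positive success probability. Their number tends to infinity, so dominated convergence gives (G3).

### The supply of helpers

The *blocks* are the intervals $[4j,4j+3]\subset[0,n]$. The *class* of a block is $j\bmod10$. A block is *usable* if it is cuttable and its shortcut has length at least $s$. Cutting it produces a helper with first end $x_{4j+1}$ and second end $x_{4j+2}$.

Different blocks are independent. Given the two middle points, a block is usable with probability
$$\tfrac12\Delta(x_{4j+1},x_{4j+2})^2+O(s).\tag{2}$$

A block is *clean* if none of its indices is within $2\lambda+1$ of a mark. All points of an unclean block are marked. From now on, "the helpers" are those of the clean usable blocks, in index order.

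Consider nine index intervals: the three thirds of each of
$$I_-=(0.1n,0.4n),\qquad I_+=(0.6n,0.9n),\qquad I_{\rm end}=(n-\tfrac12n^{0.9},n).$$

**(G4)** *For an absolute constant $\kappa>0$:*

- *the class 0 helpers in each third of $I_-$ and $I_+$ are $(s,\kappa n)$-rich;*
- *the class 1 helpers in each third of $I_{\rm end}$ are $(\rho,\kappa n^{0.9})$-rich;*
- *for every $z\in\mathbb T$, every index interval of length at least $\frac12n^{0.9}$ contains a class 1 helper with ends in $z+(\rho,2\rho)$ and $z-(\rho,2\rho)$.*

**(G5)** *Every arc $J$ contains both points of at most $O(|J|^2n+\lambda)$ pairs of the form $(x_i,x_{i+1})$ or $(x_{4j},x_{4j+3})$.*

By Chernoff's bound, a binomial variable with mean $\mu$ lies between $\mu/2-\lambda$ and $2\mu+\lambda$, except with probability $e^{-\Omega(\lambda)}$. We may therefore take a union bound over all index intervals and all pairs of arcs with endpoints in $n^{-2}\mathbb Z$. Approximating arbitrary arcs by these changes the means by $o(1)$.

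Treating even edges, odd edges and blocks separately gives (G5).

For (R1), formula (2) gives mean $\Omega(|J|n)$ in the first assertion of (G4), and $\Omega(|J|n^{0.9})$ in the second. In the third assertion the mean is $\Omega(\rho^2n^{0.9})$. Each mean is much larger than $\lambda$, and by (1) it is much larger than the loss from unclean blocks.

For (R2), partition $\mathbb T$ into finitely many arcs shorter than $\eta$. By (2), a sufficiently long but fixed run of blocks of a given class yields a complete group with probability bounded below. Apply the law of large numbers to disjoint runs. At most $n^{0.03}$ runs contain an unclean block. This proves (G4).

### Segments

Fix $\varepsilon<\min(\kappa/24,\kappa/C_0)$ and an integer $\ell>2/\varepsilon$. Group the blocks into disjoint *segments* of $\ell$ consecutive blocks. Divide $\mathbb T$ into $M$ equal *cells*, where the constant $M$ is sufficiently large in terms of $\varepsilon$ and $\ell$.

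The *pattern* of a segment is the list of cells containing its $4\ell$ points. It is *good* if these cells are pairwise at cyclic distance at least 3. The probability of a bad pattern is $O(\ell^2/M)<\varepsilon/3$.

All patterns are equally likely, so the law of large numbers gives:

**(G6)** *Each pattern occurs $M^{-4\ell}n/(16\ell)+o(n)$ times in each quarter of the index range.*

### Helpers that will produce switches

**(G7)** *For some $k=(1+o(1))n/700$, the helpers of classes $2,\dots,9$ include:*

- *$k$ helpers in the first half of the index range, each joining $(0,\frac14)$ to $(\frac12,\frac34)$;*
- *$k$ helpers $a_1b_1,\dots,a_kb_k$ in the second half, listed in index order, with $a_j\in(\frac14,\frac12)$ and $b_j\in(\frac34,1)$.*

*Moreover, $(\frac14+o(1))k^2$ pairs $j<j'$ satisfy $a_j<a_{j'}$.*

Each half contains $(1+o(1))n/10$ blocks of these classes. Since $\frac12(\Delta^2+(1-\Delta)^2)\ge\frac14$, each is usable and of the required kind with probability at least $1/64-o(1)$. So whp we can take the first $\lfloor n/700\rfloor$ such blocks in each half.

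The resulting $a_j$ are independent with a common continuous law. The number of increasing pairs has mean half the number of pairs, and variance $O(n^3)$. Discarding unclean blocks and equalizing the two lists changes this number by $o(n^2)$. This proves (G7).

## 6. Construction of the ruling

Assume (G1)–(G7), and assume $x_0\in(x_n,x_1)$. Delete the two ends of every tight edge that has no witness. By (G1) these deletions are far apart, and they do not remove $x_0$, $x_1$, $x_n$ or any witness. By Lemma 5 they preserve the knot. We keep the original indices for the remaining points.

**Proposition 9.** *The front of the reduced sequence has a normal ruling with at least $(1-o(1))n^2/980000$ switches.*

*Proof.* Cut every clean usable block. Around the index of each remaining tight edge and of each witness, also cut an interval given by (G2). All these intervals are disjoint. Take them as stretches in Lemma 6, and let every other edge be a stretch by itself.

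The resulting systems $Y_j$ consist of the helpers, two *small cycles* for each remaining tight edge, and the edges of one *main cycle*. Each edge of the main cycle has length at least $s$. Indeed, it is an original edge that is not tight, a shortcut of a usable block, or an edge between marked points at distance at least $4\rho$.

Take $t$ from (G3). The points $x_0$ and $x_t$ divide the main cycle into a first path and a second path. The edges $e_0,e_{t-1},e_t,e_n$ have not been altered.

We treat four disjoint subsequences. All other helpers are left untouched.

**Part 1: the small cycles.** Let $uv$ be a tight edge with short arc $(u,v)$ and witness $z$. By (G1) and (G4), between their two small cycles in index order there is a class 1 helper $ab$ with
$$a\in z-(\rho,2\rho),\qquad b\in z+(\rho,2\rho).$$
Different witnesses receive different helpers, since they are at least $4\rho$ apart.

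If the cycle of $z$ comes first, slide $z$ to $b$. This creates the doubled chord $az$, which is earlier than the cycle of $uv$. Use it to slide $u$ backward to $a$.

If the cycle of $z$ comes last, slide $z$ backward to $a$. This creates the doubled chord $zb$, which is later than the cycle of $uv$. Use it to slide $v$ to $b$.

These moves are legal by (G1) and associativity. Afterwards the small cycles have at most $n^{0.03}$ vertices in total, and all their edges have length at least $\rho$. All these moves take place before $I_{\rm end}$.

Apply Lemma 8 with parameters $(\rho,\kappa n^{0.9})$, using the class 1 helpers in $I_{\rm end}$. This part yields a trivial system.

**Part 2: the first path.** Consider good segments that contain no marked point. Pair segments in the first quarter of the index range with segments in the second quarter, so that the later pattern is the earlier one shifted backward by two cells. By (G6), all but $o(n)$ of them can be paired.

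A good pattern determines which of its blocks are usable, and shifting preserves this information. So paired segments leave paths $p_0,\dots,p_h$ and $u_0,\dots,u_h$ of the same length and colouring, with the second path later.

For each $j$, the points $u_j,p_j,u_{j+1},p_{j+1}$ are in cyclic order. By Lemma 4, we may replace $p_jp_{j+1}$ and $u_ju_{j+1}$ by $u_jp_j$ and $u_{j+1}p_{j+1}$. Doing this for all $j$ doubles every $u_jp_j$ with $0<j<h$. Only the two edges $u_0p_0$ and $u_hp_h$ remain, and both are longer than $1/M$.

Also apply Lemma 4 to $e_0$ and $e_{t-1}$, as (G3) permits. The product of the first path thus contains a system made of doubled chords, the $L$-edge $x_0x_t$, and a cycle system $\Gamma$. All edges of $\Gamma$ have length at least $s$.

We check the other hypotheses of Lemma 8, with $Q=\kappa n$. Apart from $o(n)$ exceptions, the vertices of $\Gamma$ are ends of segments or points of bad segments. By (G6) and rotational symmetry of the patterns, each cell contains at most
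$$\left(\frac1{2\ell}+\frac\varepsilon3+o(1)\right)\frac nM\le\frac{\varepsilon n}M$$
of them. In particular, $\Gamma$ has at most $\varepsilon n\le Q/C_0$ vertices.

Now let $v$ be a vertex and put $r=r(v)$.

- Suppose $r\ge1/M$. The competitors of $v$ lie in at most $4rM+2\le6rM$ cells. So there are at most $6\varepsilon rn\le Qr/4$ of them.
- Suppose $r<1/M$. Each competitor is an end of an edge of length at most $r$, contained in the arc of length $6r$ centred at $v$. That edge is counted in (G5) or joins marked points. By (G5) and (1), the number of competitors is
$$O(r^2n+\lambda+r/\rho)=\bigl(O(1/M)+o(1)\bigr)rn\le Qr/4.$$
This estimate is uniform for $r\ge s$.

Apply Lemma 8 with the class 0 helpers in $I_+$. This part yields the $L$-edge $x_0x_t$ together with doubled chords.

**Part 3: the second path.** Argue in the same way with the third and fourth quarters and the edges $e_t,e_n$. Use the class 0 helpers in $I_-$, which are earlier than the whole path. This part yields the $R$-edge $x_0x_t$ together with doubled chords.

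**Part 4: the switches.** Use the helpers of (G7), making identical choices in both colours. Take the union of the first $k$ helpers and label them $q_ji_j$, where
$$q_j\in(0,\tfrac14),\qquad \tfrac12<i_1<\dots<i_k<\tfrac34.$$
Now add the overstrands $a_jb_j$ one at a time. After $j$ steps we maintain the matching that consists of:

- the chords $q_lb_l$ for $l\le j$;
- the chords $q_li_l$ for $l>j$;
- the nested matching between $\{a_1,\dots,a_j\}$ and $\{i_1,\dots,i_j\}$.

At step $j$, let $d_j$ be the number of $l<j$ with $a_l<a_j$. The $d_j$ chords at these points, together with $q_ji_j$, are mutually nested, and all cross $a_jb_j$. Apply Lemma 4 to them.

The point $a_j$ is joined to $i_{j-d_j}$, each lower $a_l$ moves to the next point $i$, and $q_j$ is joined to $b_j$. This is the required matching, and $d_j+1$ old chords have disappeared. By (G7), the total number of disappearances in the two colours is at least
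$$2\sum_jd_j=\left(\tfrac12+o(1)\right)k^2=(1+o(1))\frac{n^2}{980000}.$$

**Assembly.** By Lemma 3(a), the outcome of each of Parts 1–3 can be reached by multiplying its factors from left to right. Part 4 is already in this form. After each stretch, take the union of the current systems of the four parts and of the untouched helpers seen so far.

By Lemma 3(b), these unions satisfy $W_j\in W_{j-1}*Y_j$. The last one is trivial, because Parts 2 and 3 supply the two colours of $x_0x_t$. Lemma 6 now gives the ruling, and Part 4 gives the bound on its switches. ∎

## 7. Proof of Theorem 1

Whp every gap between the points $x_1,\dots,x_n$ on $\mathbb T$ is shorter than $s$. By (G1), the pairs counted by $\nu$ are then exactly the tight edges without witnesses. So whp the reduced sequence depends only on $x_1,\dots,x_n$. It has length $n-2\nu$, begins with $x_1$ and ends with $x_n$.

Let $E$ be the event that no choice of $x_0\in(x_n,x_1)$ gives this sequence a ruling with at least $10^{-6}n^2+n$ switches. Sections 5 and 6 show that
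$$\mathbb E\bigl[\mathbf 1_E\,\Delta(x_n,x_1)\bigr]\to0.$$
Since $\Delta(x_n,x_1)$ is uniform on $(0,1)$, it follows that $\mathbb P(E)\to0$. Outside $E$, facts (F1) and (F2) give
$$c(K_n)\ge\deg_zF_{K_n}\ge10^{-6}n^2.$$

For the upper bound, use the unreduced arc presentation in Lemma 5. Draw the $L$-edges as semicircles on the left of the axis, and the $R$-edges as semicircles on the right. Two edges of the same colour cross with probability $1/3$. The number of crossings has mean
$$\frac23\binom{(n+1)/2}{2}\sim\frac{n^2}{12}$$
and variance $O(n^3)$. This proves part 1.

The reflected heights $1-x_i$ have the same law as the $x_i$. Hence whp both rulings required by Lemma 7 exist for the reduced sequence. This proves part 2.

Finally, fix $k$. Any $k$ disjoint pairs of consecutive positions are all counted by $\nu$ with probability $(1+o(1))(2/n)^k$. There are $O(n^{k-1})$ choices of $k$ distinct pairs that overlap, each with probability $O(n^{-k})$. So the $k$-th factorial moment of $\nu$ tends to $2^k$, and $\nu$ converges in law to Poisson(2). ∎
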